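\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\Sch}{\mathcal S}

\title{The Marchenko method for the general system of derivative\\
nonlinear Schr\"odinger equations with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Marchenko method for the general derivative NLS system with two independent potentials is extended to all initial data in $H^2\cap H^{1,1}$. No restriction is placed on the size of the data, the bound states, or the spectral singularities. The solution is expressed through Fredholm determinants that are entire functions of the data. It exists exactly until one of two determinants acquires a real zero, its $H^1$ norm blows up at that time, and the same formula continues it beyond the blow-up. The conserved integral of the product of the potentials then jumps by $4\pi$ times a winding number. When the potentials are related by complex conjugation, the determinants are shown never to vanish. A question of Aktosun, Ercan, and Unlu on the number of values of that integral in the reflectionless case is also answered.
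\end{abstract}

{\bf AMS Subject Classification (2020):} 35Q55, 37K15, 34L25, 47B35, 35B44

{\bf Keywords:} derivative NLS system, Marchenko method, spectral singularities, Fredholm determinants, blow-up

\section{Introduction}

The aim of this paper is to solve, without any spectral assumption, the initial-value problem for the general DNLS (derivative nonlinear Schr\"odinger) system
\begin{equation}\label{1.1}
\begin{cases}
iq_t+q_{xx}+i(4\delta-\epsilon)qq_xr+4i\delta q^2r_x+\delta(4\delta+\epsilon)q^3r^2=0,\\
ir_t-r_{xx}+i(4\delta-\epsilon)qrr_x+4i\delta q_xr^2-\delta(4\delta+\epsilon)q^2r^3=0.
\end{cases}
\end{equation}
Here $q$ and $r$ are independent complex-valued functions of $(x,t)\in\R^2$, and $\delta,\epsilon$ are complex constants. For $\epsilon=1$, the values $\delta=-1/4,\,0,\,1/4$ give the Kaup--Newell, Chen--Lee--Liu, and Gerdjikov--Ivanov systems. We assume $\epsilon\ne0$, since for $\epsilon=0$ a gauge transformation makes \eqref{1.1} linear.

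Aktosun, Ercan, and Unlu \cite{AEU} developed the Marchenko method for \eqref{1.1} with Schwartz potentials. Unlu \cite{U} and Ercan \cite{E} later treated the Chen--Lee--Liu and Gerdjikov--Ivanov systems separately. In those papers the Marchenko kernels are built from reflection coefficients on the real axis and from finitely many bound states. This requires that the transmission coefficients have finitely many poles and no spectral singularities, i.e.\ no singularities at real values of the spectral parameter. Not every Schwartz potential has these properties; see the examples discussed in \cite[Section 1]{JLPS}. In addition, the solution in \cite{AEU} is assumed to remain in the Schwartz class, and the time interval on which it does so is not determined.

More is known in the reduced case $r=\pm q^*$, where the asterisk denotes complex conjugation. Pelinovsky, Saalmann, and Shimabukuro \cite{PSS} solved that case by inverse scattering in $H^2\cap H^{1,1}$, assuming simple eigenvalues and no spectral singularities. Jenkins, Liu, Perry, and Sulem \cite{JLPS} removed the spectral assumptions in the smaller space $H^{2,2}$, using Zhou's Riemann--Hilbert problem on an augmented contour \cite{Z1}. The solvability of that problem rests on the conjugation symmetry. Global well-posedness in the reduced case is now known in $H^{1/2}$ \cite{BP} and in $L^2$ \cite{HKNV}, and we do not improve on those two results.

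Our main result is Theorem~\ref{t4.3}. It applies to the full system \eqref{1.1} and to every pair of initial values in $H^2\cap H^{1,1}$. It gives the solution in the form
\[
q=\frac{N}{D}\Big(\frac{\bar D}{D}\Big)^{4\delta/\epsilon-1},\qquad
r=\frac{\bar N}{\epsilon\bar D}\Big(\frac{D}{\bar D}\Big)^{4\delta/\epsilon-1},
\]
where $D,\bar D$ are the Fredholm determinants of the Marchenko system and $N,\bar N$ are Fredholm minors. The theorem identifies the exact lifespan and continues the solution past blow-up. In the reduced case it yields a formula valid for all times and for a class of data containing those of both \cite{PSS} and \cite{JLPS}. We also settle the problem, posed after Theorem~4.4 of \cite{AEU}, of whether $\int qr\,dx$ takes only finitely many values when the norming constants of a reflectionless pair are varied. In general it takes infinitely many.

The key observation is that the Marchenko kernels are entire functions of the initial data, although the reflection coefficients and the bound states are not. Identities known for small data therefore extend to all data. Several tools come from earlier work. Cutting off the potential at a distant point is due to Zhou \cite{Z1}, and a related splitting of the reflection coefficient is used for the KdV equation in \cite{GR}. Determinant formulas for Marchenko equations go back to Dyson \cite{D} and P\"oppe \cite{P}. The transformations in Section~\ref{s4} are known \cite{AE,E,HO,KN,K}. Formulas of the above shape are known for solitons \cite{KSS}, and a ratio of Fredholm determinants appears for soliton gases in \cite{WW}. The argument in Section~\ref{s5} adapts Zhou's vanishing lemma \cite{Z2}.

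An overbar never denotes conjugation in this paper. We let $\Sigma_k$ be the space of functions $h$ with $x^ih^{(j)}\in L^2(\R)$ for $i+j\le k$, and we put
\[
\Sigma:=\Sigma_1,\qquad \Sch:=\bigcap_k\Sigma_k,\qquad \X:=\{h:h,h'\in\Sigma\}.
\]
Thus $\Sch$ is the Schwartz class, $\Sigma_2=H^{2,2}$, and $\X$ is the space $H^2\cap H^{1,1}$ of \cite{PSS}. A superscript $+$, as in $\Sigma_k^+$ or $\Sch^+$, means that the defining conditions are imposed only on each half line $(Y,\infty)$. A map is \emph{entire} if it is holomorphic on the whole space. Equations are understood in the sense of distributions.

The paper is arranged as follows. In Section~\ref{s2} we construct the kernels for an AKNS system with arbitrary potentials. In Section~\ref{s3} we use them to solve the NLS system. In Section~\ref{s4} we prove the main result. Section~\ref{s5} treats the reductions, Section~\ref{s6} treats the reflectionless case, and Section~\ref{s7} contains two examples.

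\section{The direct scattering problem and the Marchenko kernels}\label{s2}

In this section we consider, for $p,s\in\Sigma$, the AKNS system
\begin{equation}\label{2.1}
\Psi_x=\begin{bmatrix}-i\lambda&p\\ s&i\lambda\end{bmatrix}\Psi .
\end{equation}
Let $e_1,e_2$ be the standard basis of $\C^2$. The Jost solutions satisfy $\psi\sim e^{i\lambda x}e_2$ and $\bar\psi\sim e^{-i\lambda x}e_1$ as $x\to+\infty$, and $\phi\sim e^{-i\lambda x}e_1$ as $x\to-\infty$. For real $\lambda$ we write $\phi=a\bar\psi+b\psi$. The right reflection coefficient is $\rho:=b/a$, and it is undefined at the real zeros of $a$.

Fix a ball centered at the origin of $\Sigma\times\Sigma$. We show below that there are $x_0$ and $\Lambda$ such that, throughout the ball and for $\lambda\in\overline{\C^+}$,
\begin{equation}\label{2.2}
|e^{-i\lambda x_0}\psi_2(\lambda,x_0)-1|\le\tfrac12,\qquad\text{and}\qquad |a(\lambda)-1|\le\tfrac12\ \text{ if }|\lambda|\ge\Lambda .
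\end{equation}
The second component of $\phi=a\bar\psi+b\psi$ gives, at real $\lambda$ with $a(\lambda)\neq0$,
\begin{equation}\label{2.3}
\rho=\rho_0+\rho_+,\qquad \rho_0:=-\frac{\bar\psi_2}{\psi_2}\Big|_{x=x_0},\qquad \rho_+:=\frac{\phi_2}{a\,\psi_2}\Big|_{x=x_0}.
\end{equation}
The term $\rho_0$ is regular on $\R$, and $\rho_+$ is meromorphic in $\C^+$. Let $\gamma$ be the polygonal path through $-\Lambda$, $-\Lambda+i\Lambda$, $\Lambda+i\Lambda$, $\Lambda$, in that order. With $e(\lambda):=e^{i\lambda y+4i\lambda^2t}$, we define
\begin{equation}\label{2.4}
g[p,s](y,t):=\frac1{2\pi}\left(\int_{\R\setminus[-\Lambda,\Lambda]}\rho\,e\,d\lambda+\int_{-\Lambda}^{\Lambda}\rho_0\,e\,d\lambda+\int_\gamma\rho_+\,e\,d\lambda\right).
\end{equation}

The next theorem lists the properties of this kernel.

\begin{theorem}\label{t2.1}
The following hold.
\begin{enumerate}
\item[\rm(a)] The kernel \eqref{2.4} does not depend on the ball, on $x_0$, or on $\Lambda$. For every $k\ge1$, the map $(p,s)\mapsto g[p,s]$ is entire from $\Sigma_k\times\Sigma_k$ to $C(\R_t;\Sigma_k^+)$. For Schwartz potentials, $g$ is smooth in $t$ with values in $\Sch^+$, and $g_t=-4ig_{yy}$.
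\item[\rm(b)] If $a$ has no real zeros and its zeros in $\C^+$ are $\lambda_1,\dots,\lambda_n$, then
\begin{equation}\label{2.5}
g[p,s]=\frac1{2\pi}\int_\R\rho\,e\,d\lambda-i\sum_{j=1}^n\operatorname*{Res}_{\lambda=\lambda_j}(\rho_+e).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with estimates. Put $h:=|p|+|s|$. Consider $a$, $b$, and the values at $x_0$ of $e^{-i\lambda x}\psi_2$, $e^{i\lambda x}\phi_2$, and $e^{i\lambda x}\bar\psi_2$. Iterating the Volterra equations for the Jost solutions expresses each of them as a constant plus a series of terms
\[
T_n(\lambda)=\pm\int_{x_1<\dots<x_n}h_1(x_1)\cdots h_n(x_n)\,e^{2i\lambda\ell}\,dx_1\cdots dx_n .
\]
The $h_j$ are alternately $p$ and $s$. The variables range over $\R$ or over a half line with endpoint $x_0$, and $\ell$ is their alternating sum, possibly with $\pm x_0$ added. For real $\lambda$ we have $|T_n|\le\|h\|_1^n/n!$.

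Split the domain according to which of $|x_1|,|x_n|$ is larger, so that $|\ell|$ is at most $|x_0|$ plus $n$ times the larger one. Plancherel's theorem in that variable and Minkowski's inequality in the others give
\[
\|T_n\|_{H^k(\R)}\le C\,n^k\,\|(1+|x|)^kh\|_2\,\frac{\|h\|_1^{n-1}}{(n-1)!}.
\]
In the series for $b$, the number $n$ is odd and the domain is invariant under a common shift of the variables. Multiplication by $2i\lambda$ therefore amounts to differentiating the product $h_1\cdots h_n$ by the Leibniz rule. So $\lambda^kT_n$ is a sum of $n^k$ terms of the same type. In each term at most one factor carries $k$ derivatives, and derivatives of lower order are in $L^1$. The same argument gives
\[
\|\lambda^kT_n\|_2\le n^kC^n\|(p,s)\|_{\Sigma_k}^n/(n-1)!.
\]
Hence the five functions, with their constant terms removed, are entire maps into $H^k(\R)$, and $b$ is an entire map into $\Sigma_k$.

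For $a$, $e^{-i\lambda x_0}\psi_2$, and $e^{i\lambda x_0}\phi_2$ we have $\ell\ge0$. These three functions thus have the form $c+\int_0^\infty B(y)e^{i\lambda y}dy$ with $(1+y)^kB\in L^2$. Their derivatives of order less than $k$ are continuous in $\overline{\C^+}$. Their $k$th derivatives are square integrable on $\gamma$, because the Laplace transform is bounded on $L^2(0,\infty)$.

The first inequality in \eqref{2.2} holds for large $x_0$, since $\|h\|_{L^1(x_0,\infty)}=O(x_0^{-1/2})$ uniformly in the ball. The second follows from the Riemann--Lebesgue lemma. It is uniform because the ball is precompact in $L^1\times L^1$ and $a$ depends continuously, in the supremum norm, on $(p,s)\in L^1\times L^1$. By \eqref{2.2}, we have $\rho\in\Sigma_k$ on $\R\setminus[-\Lambda,\Lambda]$, $\rho_0\in H^k(-\Lambda,\Lambda)$, and $\rho_+\in H^k$ on each side of $\gamma$, with holomorphic dependence on the potentials.

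To estimate $y^i\partial_y^jg$ for $i+j\le k$, insert $(i\lambda)^j$ in \eqref{2.4} and integrate by parts $i$ times. The boundary terms involve derivatives of order less than $k$. They cancel at the corners of $\gamma$ by continuity, and at $\pm\Lambda$ by \eqref{2.3}. What remains are integrals of $e^{i\lambda y}$ against $L^2$ densities that depend continuously on $t$. The real intervals give $L^2$ functions of $y$ by Plancherel's theorem. The vertical sides give elements of $L^2(Y,\infty)$ by the bound for the Laplace transform. The top side gives an exponentially decaying function. So $g$ is holomorphic on the ball with values in $C(\R;\Sigma_k^+)$. The equation for $g_t$ follows by differentiating \eqref{2.4}.

Deforming $\gamma$ to $[-\Lambda,\Lambda]$ gives (b). For small potentials $a$ has no zeros, so that \eqref{2.5} contains neither $x_0$ nor $\Lambda$. By the identity theorem, any two choices give the same kernel on their common ball. This proves (a).
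\end{proof}

The residue sum in \eqref{2.5} can be written as $Ce^{4iA^2t}e^{iAy}B$ for a matrix triplet $(A,B,C)$, which is the form used in \cite{AEU}. We define the second kernel by
\begin{equation}\label{2.6}
f[p,s]:=g[s^*,p^*]^*.
\end{equation}
It is also entire. For small potentials it equals $\frac1{2\pi}\int_\R\bar\rho\,e^{-i\lambda y-4i\lambda^2t}d\lambda$, where $\bar\rho$ is the other right reflection coefficient. We also note that
\begin{equation}\label{2.7}
g[p/c,cs]=c\,g[p,s],\qquad c\ne0,
\end{equation}
since this is clear for small potentials and both sides are entire.

\section{The Marchenko method for the NLS system}\label{s3}

In this section we solve the nonlinear system associated with \eqref{2.1}, namely
\begin{equation}\label{3.1}
ip_t+p_{xx}-2p^2s=0,\qquad is_t-s_{xx}+2ps^2=0 .
\end{equation}

For $h\in\Sigma^+$ put $h_{(x)}(\xi):=h(2x+\xi)$ for $\xi>0$. Let $H_h$ be the Hilbert--Schmidt operator on $L^2(0,\infty)$ with kernel $h(2x+\xi+\xi')$. We use the bilinear pairing $\langle k,l\rangle:=\int_0^\infty kl$, and we write $k\otimes l$ for the operator $k\langle l,\cdot\rangle$. For $f,g\in\Sigma^+$ we define the functions of $x$
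\begin{equation}\label{3.2}
\begin{gathered}
\Delta[f,g]:=\det(I-H_fH_g)=\Delta[g,f],\\
P[f,g]:=2f(2x)+2\langle f_{(x)},H_g(I-H_fH_g)^{-1}f_{(x)}\rangle,\qquad \mathcal N[f,g]:=\Delta[f,g]\,P[f,g].
\end{gathered}
\end{equation}
Thus $P[f,g]=2k(0)$, where $k$ solves $(I-H_fH_g)k=f_{(x)}$. The kernel of $H_fH_g$ is $\int_{2x}^\infty f(\xi+\eta)g(\eta+\xi')\,d\eta$, and hence
\begin{equation}\label{3.3}
\partial_x(H_fH_g)=-2f_{(x)}\otimes g_{(x)},\qquad \partial_x\log\Delta[f,g]=2\langle g_{(x)},k\rangle .
\end{equation}

The following proposition controls these quantities on right half lines.

\begin{proposition}\label{p3.1}
Let $f,g\in\Sigma^+$.
\begin{enumerate}
\item[\rm(a)] The functions $\Delta$ and $\mathcal N$ are continuous in $(x,f,g)$ and entire in $(f,g)$. Moreover, $\Delta\to1$ as $x\to+\infty$, locally uniformly in $(f,g)$.
\item[\rm(b)] If $\Delta$ has no zeros in $[Y,\infty)$, then $P[f,g]\in\Sigma(Y,\infty)$, with continuous dependence on $(f,g)$.
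\item[\rm(c)] For $f,g\in\Sch^+$, the functions $\Delta$ and $\mathcal N$ are smooth, their derivatives are entire in $(f,g)$, and {\rm(b)} holds with $\Sch$ in place of $\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both $\det(I-K)$ and $\det(I-K)\,(I-K)^{-1}$ are entire functions of the trace-class operator $K$ \cite[Chapters 3 and 5]{S}. As $x\to+\infty$ we have, locally uniformly in $(f,g)$,
\begin{gather*}
\|f_{(x)}\|_2=O(x^{-1}),\qquad \|f_{(x)}\|_1+\|H_f\|_{\rm HS}=O(x^{-1/2}),\\
\|\partial_xf_{(x)}\|_2+\|\partial_xH_f\|_{L^2\to L^\infty}=O(1),
\end{gather*}
and the same bounds hold for $g$. This gives (a).

In (b), the inverse of $I-H_fH_g$ is bounded uniformly for $x\ge Y$ and for nearby kernels. By the above bounds and \eqref{3.3}, the pairing in \eqref{3.2} is $O(x^{-5/2})$ and its derivative is $O(x^{-3/2})$. So it belongs to $\Sigma(Y,\infty)$, and continuity follows by dominated convergence.

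In (c), all $x$-derivatives of $f_{(x)}$, $H_f$, and $H_g$ decay faster than any power of $x$, in the $L^2$ and Hilbert--Schmidt norms. The claims follow by differentiating \eqref{3.2}.
\end{proof}

We use the classical inverse scattering transform only for small solutions, in the following form \cite{AKNS}, \cite[Chapter 2]{APT}. Let $(p,s)$ be a Schwartz solution of \eqref{3.1} with $\|p\|_1+\|s\|_1\le1/2$ on a time interval containing $0$. Then there are no bound states, $|\rho|,|\bar\rho|<1$, and $\rho,\bar\rho$ evolve by the factors $e^{\pm4i\lambda^2t}$. Write
\[
\psi=e^{i\lambda x}e_2+\int_x^\infty K(x,y)e^{i\lambda y}dy,\qquad \bar\psi=e^{-i\lambda x}e_1+\int_x^\infty\bar K(x,y)e^{-i\lambda y}dy .
\]
With $f,g$ the kernels of the initial data taken at time $t$, we have for $y>x$
\begin{align*}
K(x,y)+f(x+y)e_1+\int_x^\infty\bar K(x,z)f(z+y)\,dz&=0,\\
\bar K(x,y)+g(x+y)e_2+\int_x^\infty K(x,z)g(z+y)\,dz&=0,
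\end{align*}
together with $p=-2K_1(x,x)$, $s=-2\bar K_2(x,x)$, and $2\bar K_1(x,x)=\int_x^\infty ps$.

Eliminating $\bar K_1$ gives $K_1(x,x+\cdot)=-k$. Then \eqref{3.3} gives $\partial_x\log\Delta=2\bar K_1(x,x)$. So for such solutions
\begin{equation}\label{3.4}
p=P[f,g],\qquad s=P[g,f],
\end{equation}
\begin{equation}\label{3.5}
\Delta(x,t)=\exp\Big(-\int_x^\infty(y-x)\,p(y,t)\,s(y,t)\,dy\Big).
\end{equation}

In the next theorem these formulas are extended to arbitrary data.

\begin{theorem}\label{t3.2}
Let $p_0,s_0\in\Sigma$, $f:=f[p_0,s_0]$, and $g:=g[p_0,s_0]$. Call $t$ regular if $\Delta(\cdot,t)$ has no real zeros, and define $p,s$ at regular times by \eqref{3.4}.
\begin{enumerate}
\item[\rm(a)] The time $0$ is regular, and $(p,s)=(p_0,s_0)$ at that time.
\item[\rm(b)] The set of $(t,p_0,s_0)$ with $t$ regular is open. On it, $(p,s)(\cdot,t)$ is continuous with values in $\Sigma\times\Sigma$. For Schwartz data it is continuous in $t$ with values in $\Sch\times\Sch$.
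\item[\rm(c)] Equations \eqref{3.1} and \eqref{3.5} hold on the set of regular times.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $T>0$. The space $\Sigma$ is an algebra on which $e^{\pm it\partial_x^2}$ act continuously. For data in a small ball, the contraction principle therefore gives a solution of \eqref{3.1} in $C([-T,T];\Sigma\times\Sigma)$. It is holomorphic in the data and satisfies $\|p\|_1+\|s\|_1\le1/2$. It is Schwartz when the data are, by Gronwall's inequality and the bound $\|p^2s\|_{\Sigma_k}\le C\|(p,s)\|_\infty^2\|(p,s)\|_{\Sigma_k}$. So \eqref{3.4} and \eqref{3.5} hold for small Schwartz data and $|t|\le T$.

We use the following principle. If two entire functions of the data agree for small Schwartz data, then they agree for all data, by density and the identity theorem. For fixed $(x,t)$, the quantities $\Delta$ and $\mathcal N$ are entire by Theorem~\ref{t2.1} and Proposition~\ref{p3.1}. Hence, for all data,
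\[
\Delta(x,0)=\exp\Big(-\int_x^\infty(y-x)p_0s_0\,dy\Big),\qquad \mathcal N[f,g](x,0)=p_0(x)\,\Delta(x,0),
\]
and similarly for $s_0$. This proves (a).

The system \eqref{3.1} is invariant under $x\mapsto-x$. Let $\check\Delta$ and $\check{\mathcal N}$ be the functions constructed from the data $p_0(-x),s_0(-x)$ and then evaluated at $(-x,t)$. For small Schwartz data we have $\check{\mathcal N}/\check\Delta=\mathcal N/\Delta$, and \eqref{3.5} gives $\Delta/\check\Delta=\exp\int_\R(x-y)ps\,dy$. By \eqref{3.1}, $(ps)_t=i(p_xs-ps_x)_x$, and $\int(p_xs-ps_x)$ is conserved. It follows that
\begin{equation}\label{3.6}
\Delta=e^L\check\Delta,\qquad \mathcal N=e^L\check{\mathcal N},\qquad
L:=\int_\R(x-y)p_0s_0\,dy+it\int_\R(p_0's_0-p_0s_0')\,dy .
\end{equation}
This holds for both orders of $f$ and $g$. Since $L$ is a bounded bilinear form on $\Sigma\times\Sigma$ and $T$ is arbitrary, the principle extends \eqref{3.6} to all data and all $(x,t)$.

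Now $\Delta\to1$ as $x\to+\infty$ and $\check\Delta\to1$ as $x\to-\infty$, locally uniformly in $t$ and in the data. By \eqref{3.6} the zeros of $\Delta(\cdot,t)$ are locally uniformly bounded, so regularity is an open condition. Proposition~\ref{p3.1} controls $\mathcal N/\Delta$ on $(-1,\infty)$ and $\check{\mathcal N}/\check\Delta$ on $(-\infty,1)$. These two functions are equal, which proves (b).

For (c), take first the Schwartz data $(zp_0,zs_0)$ with $z\in\C$. Substitute \eqref{3.4} in \eqref{3.1} and in $\partial_x^2\log\Delta=-ps$, and clear the denominators. The result is a set of polynomial identities in $\Delta$, the two functions $\mathcal N$, and their derivatives. At each $(x,t)$ these are entire in $z$ and hold for small $z$, so they hold for $z=1$. Integrating the last identity twice from $+\infty$ gives \eqref{3.5}. For general data, we approximate by Schwartz data and use (b).
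\end{proof}

\section{The solution to the general DNLS system}\label{s4}

In this section we transfer Theorem~\ref{t3.2} to \eqref{1.1}. We put
\begin{equation}\label{4.1}
\nu:=\frac{2\delta}{\epsilon}-\frac12,\qquad \theta:=\epsilon\int_x^\infty qr\,dy,\qquad u:=q\,e^{-i\nu\theta},\qquad v:=\epsilon\,r\,e^{i\nu\theta},
\end{equation}
\begin{equation}\label{4.2}
U:=\frac i2u_x-\frac14u^2v,\qquad V:=-\frac i2v_x-\frac14uv^2 .
\end{equation}
Since $\theta=\int_x^\infty uv$, the map $(q,r)\mapsto(u,v)$ is an entire bijection of $\X\times\X$ with entire inverse. The same is true on $\Sch\times\Sch$. The map $(u,v)\mapsto(U,V)$ is a continuous polynomial map from $\X\times\X$ to $\Sigma\times\Sigma$. A subscript $0$ marks the quantities computed from the initial data.

The next proposition records the known effect of these transformations.

\begin{proposition}\label{p4.1}
Let $I$ be an interval and let $(q,r)\in C(I;\X\times\X)$.
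\begin{enumerate}
\item[\rm(a)] The pair $(q,r)$ solves \eqref{1.1} if and only if
\begin{equation}\label{4.3}
\begin{aligned}
E_1&:=iu_t+u_{xx}+iu^2v_x+\tfrac12u^3v^2=0,\\
E_2&:=iv_t-v_{xx}+iu_xv^2-\tfrac12u^2v^3=0 .
\end{aligned}
\end{equation}
In that case $\int_\R qr\,dx$ is constant on $I$.
\item[\rm(b)] The system \eqref{4.3} holds if and only if both $(u,V)$ and $(U,v)$ solve \eqref{3.1}.
\end{enumerate}
\end{proposition}

\begin{proof}
Replacing $r$ by $\epsilon r$ changes $(\delta,\epsilon)$ to $(\delta/\epsilon,1)$, so we may take $\epsilon=1$. From \eqref{1.1} we get
\[
(qr)_t=\big[i(q_xr-qr_x)-\tfrac12(8\delta-1)q^2r^2\big]_x ,
\]
which gives the conservation law and the value of $\theta_t$. For a constant $c$, the function $Q:=qe^{ic\theta}$ then satisfies
\begin{align*}
e^{-ic\theta}(iQ_t+Q_{xx})={}&-i(4\delta+2c-1)qq_xr-i(4\delta+2c)q^2r_x\\
&-\big[\delta(4\delta+1)+\tfrac c2(8\delta-1)+c^2\big]q^3r^2 .
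\end{align*}
In terms of $Q$ and $re^{-ic\theta}$, this is the first equation of \eqref{1.1} with $\delta+c/2$ in place of $\delta$. The second equation is treated in the same way. Taking $c=-\nu$, and $c=\nu$ for the converse, proves (a).

Expanding \eqref{4.2} gives
\[
iu_t+u_{xx}-2u^2V=E_1,\qquad iV_t-V_{xx}+2uV^2=-\tfrac i2(E_2)_x-\tfrac14(v^2E_1+2uvE_2).
\]
For $u,v\in C(I;H^2)\cap C^1(I;L^2)$ these identities hold in $H^{-1}$. The substitution $(u,v)\mapsto(v^*,u^*)$ gives the corresponding identities for $(U,v)$, among them $iv_t-v_{xx}+2Uv^2=E_2$. This proves (b).
\end{proof}

We define the Marchenko kernels of the initial data $(q_0,r_0)\in\X\times\X$ by
\begin{equation}\label{4.4}
\Omega:=g[U_0,v_0],\qquad \bar\Omega:=f[u_0,V_0].
\end{equation}
The next proposition identifies the remaining two kernels. A prime denotes the $y$-derivative.

\begin{proposition}\label{p4.2}
We have $g[u_0,V_0]=-i\Omega'$ and $f[U_0,v_0]=i\bar\Omega'$. In particular, $\Omega,\bar\Omega,\Omega',\bar\Omega'$ belong to $C(\R;\Sigma^+)$.
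\end{proposition}

\begin{proof}
Both identities are entire in $(u_0,v_0)$, so we may assume that the data are small and Schwartz. Let $\lambda=\zeta^2$, and let $R,\bar R$ be the right reflection coefficients of
\[
\Psi_x=\begin{bmatrix}-i\lambda-\frac i2u_0v_0&\zeta u_0\\ \zeta v_0&i\lambda+\frac i2u_0v_0\end{bmatrix}\Psi .
\]
The substitutions
\[
\Psi=\begin{bmatrix}\zeta&0\\ iv_0/2&1\end{bmatrix}\Psi^{(1)},\qquad \Psi=\begin{bmatrix}1&-iu_0/2\\ 0&\zeta\end{bmatrix}\Psi^{(2)}
\]
give \eqref{2.1} with the potentials $(u_0,V_0)$ and $(U_0,v_0)$, respectively. Both matrices become diagonal as $x\to\pm\infty$. Hence $(\rho,\bar\rho)$ equals $(\zeta R,\bar R/\zeta)$ for the first pair and $(R/\zeta,\zeta\bar R)$ for the second. The claim now follows from \eqref{2.5} and \eqref{2.6}.
\end{proof}

We use the kernels \eqref{4.4} in the Marchenko system of \cite{AEU}, which for $y>x$ reads
\begin{equation}\label{4.5}
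\begin{cases}
\displaystyle K_1(x,y)+\bar\Omega(x+y)+i\int_x^\infty\!\!\int_x^\infty K_1(x,z)\,\Omega'(z+w)\,\bar\Omega(w+y)\,dz\,dw=0,\\[3mm]
\displaystyle \bar K_2(x,y)+\Omega(x+y)-i\int_x^\infty\!\!\int_x^\infty\bar K_2(x,z)\,\bar\Omega'(z+w)\,\Omega(w+y)\,dz\,dw=0 .
\end{cases}
\end{equation}
The variable $t$ is suppressed here. The determinants and minors of \eqref{4.5} are
\begin{equation}\label{4.6}
D:=\Delta[\bar\Omega,-i\Omega'],\quad N:=\mathcal N[\bar\Omega,-i\Omega'],\quad
\bar D:=\Delta[\Omega,i\bar\Omega'],\quad \bar N:=\mathcal N[\Omega,i\bar\Omega'] .
\end{equation}
The system \eqref{4.5} is uniquely solvable in $L^2(x,\infty)$ exactly when $D\bar D\ne0$. In that case $-2K_1(x,x)=N/D$ and $-2\bar K_2(x,x)=\bar N/\bar D$. We let
\[
\mathcal R:=\{t\in\R:\ D(x,t)\,\bar D(x,t)\ne0\text{ for all }x\in\R\}.
\]

The following theorem is our main result.

\begin{theorem}\label{t4.3}
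Let $\delta\in\C$, $\epsilon\in\C\setminus\{0\}$, and let $q_0,r_0\in\X$ be arbitrary.
\begin{enumerate}
\item[\rm(a)] The functions $D,\bar D,N,\bar N$ are continuous in $(x,t)\in\R^2$ and entire in $(q_0,r_0)$. The set $\mathcal R$ is open and contains $0$.
\item[\rm(b)] With the branch of $\log(D/\bar D)$ that vanishes at $x=+\infty$, the formulas
\begin{equation}\label{4.7}
q=\frac ND\Big(\frac{\bar D}D\Big)^{2\nu},\qquad r=\frac{\bar N}{\epsilon\bar D}\Big(\frac D{\bar D}\Big)^{2\nu}
\end{equation}
define a solution of \eqref{1.1} in $C(\mathcal R;\X\times\X)$ with initial values $(q_0,r_0)$. It depends continuously on the data, and it lies in $C(\mathcal R;\Sch\times\Sch)$ for Schwartz data. It satisfies
\begin{equation}\label{4.8}
\frac D{\bar D}=\exp\Big(-\frac{i\epsilon}2\int_x^\infty qr\,dy\Big).
\end{equation}
\item[\rm(c)] Let $(T_-,T_+)$ be the component of $\mathcal R$ containing $0$. If $I$ is an interval containing $0$ and a solution in $C(I;\X\times\X)$ has these initial values, then $I\subset(T_-,T_+)$ and the solution is given by \eqref{4.7}. If $T_\pm$ is finite, then $\|q\|_{H^1}+\|r\|_{H^1}\to\infty$ as $t\to T_\pm$ within $(T_-,T_+)$.
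\item[\rm(d)] Put $\mu(t):=\epsilon\int_\R qr\,dx$. For $t_1<t_2$ in $\mathcal R$ we have
\[
\mu(t_1)-\mu(t_2)=4\pi w ,
\]
where $w$ is the winding number of $D/\bar D$ along the positively oriented boundary of $[-X,X]\times[t_1,t_2]$, for any sufficiently large $X$.
\item[\rm(e)] If $q_0,r_0\in\Sch$, then for almost every $z\in\C$ the set $\R\setminus\mathcal R$ for the data $(zq_0,zr_0)$ is at most countable.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{t3.2} to the data $(u_0,V_0)$ and $(U_0,v_0)$. By Proposition~\ref{p4.2}, their determinants are $D$ and $\bar D$. This gives (a). It also gives two solutions $(u,V)$ and $(U,v)$ of \eqref{3.1} in $C(\mathcal R;\Sigma\times\Sigma)$, with $u=N/D$ and $v=\bar N/\bar D$.

To prove (b), we must show that these four functions satisfy \eqref{4.2} at all times in $\mathcal R$. Take Schwartz data $(zu_0,zv_0)$. The nonlinear terms in \eqref{4.3} are at least cubic. Hence \eqref{4.3} has a solution $\big(\sum_{n\ge1}z^nu_n,\sum_{n\ge1}z^nv_n\big)$ in formal power series, whose coefficients are Schwartz functions found recursively from Duhamel's formula. The identities in the proof of Proposition~\ref{p4.1}(b) apply to formal series. So \eqref{4.2} turns this series into two formal solutions of \eqref{3.1}.

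The coefficients of a formal solution of \eqref{3.1} without constant term are determined by its initial data, again through Duhamel's formula. The two formal solutions are therefore the Taylor series in $z$ of $(u,V)$ and $(U,v)$. For $|t|\le T$ and small $z$, those series converge in $\Sigma\times\Sigma$. Thus \eqref{4.2} holds for small $z$. After the denominators are cleared, \eqref{4.2} becomes a pair of identities that are entire in $z$, so it holds for $z=1$. It then holds for all data in $\X\times\X$, by density and Theorem~\ref{t3.2}(b).

By \eqref{4.2}, we have $u_x=-2iU-\frac i2u^2v$ and $v_x=2iV+\frac i2uv^2$. Hence $(u,v)$ takes values in $\X\times\X$ and depends continuously on $t$ and on the data. By Proposition~\ref{p4.1}, the inverse of \eqref{4.1} gives a solution of \eqref{1.1}. Since $uV-Uv=-\frac i2(uv)_x$, formula \eqref{3.5} yields
\[
\log\frac D{\bar D}=\frac i2\int_x^\infty(y-x)(uv)_y\,dy=-\frac i2\,\theta .
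\]
This proves \eqref{4.8} and \eqref{4.7}. The statement on Schwartz data follows from Theorem~\ref{t3.2}(b).

For (c), any solution in $C(I;\X\times\X)$ gives two solutions of \eqref{3.1} in $C(I;\Sigma\times\Sigma)$, by Proposition~\ref{p4.1}. Such solutions are unique, by Duhamel's formula and Gronwall's inequality in $L^2$. So the given solution agrees with \eqref{4.7} on $I\cap(T_-,T_+)$.

Suppose that $T_+<\infty$ and, say, $D(x_1,T_+)=0$. Choose $X>x_1$ so that $D\ne0$ on $[X,\infty)\times[0,T_+]$. By Proposition~\ref{p3.1}(b), $u$ and $V$ are bounded in $\Sigma(X,\infty)$ for $0\le t<T_+$. Then \eqref{3.5} gives
\[
-\log|D(x_1,t)|\le(X-x_1)\,\|u\|_2\,\|V\|_2+C ,
\]
so that $\|u\|_2\|V\|_2\to\infty$ as $t\uparrow T_+$. By \eqref{4.1} and \eqref{4.2}, this product is bounded when $(q,r)$ is bounded in $H^1\times H^1$. Hence the $H^1$ norm tends to infinity, and $T_+\notin I$. The cases of $\bar D$ and of $T_-$ are the same.

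For (d), apply \eqref{3.6} to both determinants. The difference of the two exponents $L$ is $-\frac i2\mu(0)+ct$ for some constant $c$. So $D/\bar D\to e^{-i\mu(0)/2+ct}$ as $x\to-\infty$, locally uniformly in $t\in\R$. For $t$ near $0$ this limit is $e^{-i\mu(0)/2}$, by \eqref{4.8} and the conservation law. Hence $c=0$. Also $D/\bar D\to1$ as $x\to+\infty$. As $X\to\infty$, the increments of $\log(D/\bar D)$ along the vertical sides therefore tend to zero. By \eqref{4.8}, the increments along the bottom and the top tend to $i\mu(t_1)/2$ and $-i\mu(t_2)/2$. The four increments add up to $2\pi iw$, which proves (d).

For (e), let $F(x,t,z)$ be $D\bar D$ for the data $(zq_0,zr_0)$. It is smooth, entire in $z$, and equal to $1$ at $z=0$. So every zero of $F$ has a finite order $m$ in $z$. Near such a zero, the implicit function theorem represents the set $\{\partial_z^{m-1}F=0\}$ as a smooth graph $z=Z(x,t)$. Countably many of these graphs cover the zero set of $F$. By Sard's theorem, almost every $z$ is a regular value of all the maps $Z$. For such $z$, each preimage $Z^{-1}(z)$ is discrete, so $F(\cdot,\cdot,z)$ has at most countably many zeros.
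\end{proof}

For the Kaup--Newell, Chen--Lee--Liu, and Gerdjikov--Ivanov systems, \eqref{4.7} gives $q=ND/\bar D^2$, $q=N/\bar D$, and $q=N/D$, respectively.

\section{The reductions}\label{s5}

In this section we show that the Marchenko system is always solvable when the potentials are related by conjugation. The next theorem includes the cases $r=\pm q^*$ with real $\delta$ and $\epsilon$.

\begin{theorem}\label{t5.1}
Assume that $\delta/\epsilon$ is real, $q_0\in\X$, and $\epsilon r_0=\sigma q_0^*$ for a real $\sigma\ne0$. Then $\bar D=D^*$ and $\mathcal R=\R$. Hence \eqref{4.7} gives the solution for all $x$ and $t$, and $\epsilon r=\sigma q^*$.
\end{theorem}

\begin{proof}
Both $\nu$ and $\theta_0$ are real, so $v_0=\sigma u_0^*$ and $V_0=\sigma U_0^*$. From \eqref{2.6} and \eqref{2.7} we get $\Omega=\sigma\bar\Omega^*$. Then \eqref{4.6} gives $\bar D=D^*$ and $\bar N=\sigma N^*$. It remains to show that $D$ has no zeros.

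Suppose that $D(x,t)=0$. Then there is a nonzero $k\in L^2(0,\infty)$ with $\sigma k=H_{\Omega^*}l$, where $l:=H_{-i\Omega'}k$. Extend $\Omega_{(x)}$ to an element of $\X$, and write that extension as $\frac1{2\pi}\int\tau(\lambda)e^{i\lambda\xi}d\lambda$. The functions $\tau$ and $\lambda\tau$ lie in $\Sigma$, so they are bounded. Put
\[
F(\lambda):=\int_0^\infty k(\xi)e^{i\lambda\xi}d\xi,\qquad G(\lambda):=\int_0^\infty l(\xi)e^{-i\lambda\xi}d\xi .
\]
Let $\Pi_\pm$ be the orthogonal projections of $L^2(\R)$ onto the Hardy spaces of $\C^\pm$. The equations for $k$ and $l$ become $G=\Pi_-(\lambda\tau F)$ and $\sigma F=\Pi_+(\tau^*G)$. With $F_1:=\Pi_+(\lambda\tau F)$ and $G_1:=\Pi_-(\tau^*G)$, we thus have
\begin{equation}\label{5.1}
\sigma F=\tau^*G-G_1,\qquad G^*=\lambda\tau^*F^*-F_1^* .
\end{equation}

Let $j(\lambda):=(i\lambda)^{1/2}$, with the principal branch. This is an outer function in $\C^-$. If $h$ and $\lambda h$ are in $L^2$, then $\Pi_\pm(\lambda h)-\lambda\Pi_\pm h$ is constant. Taking $h=\tau^*G$ shows that $j|F|^2$ and $jF^*G_1$ are integrable on $\R$. Taking $h=\tau F$ shows that $|G|^2/j$ and $GF_1^*/j$ are integrable.

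The functions $jF^*G_1$ and $GF_1^*/j$ belong to the Smirnov class of $\C^-$. A function of that class with integrable boundary values lies in the Hardy space of exponent one \cite[Chapter II]{G}, and so its integral is zero. Multiply the two equations in \eqref{5.1} by $jF^*$ and by $G/j$, respectively, and integrate. Since $\lambda/j=-ij$, we obtain
\begin{equation}\label{5.2}
\int_\R\frac{|G|^2}{j}\,d\lambda=-i\int_\R j\,\tau^*F^*G\,d\lambda=-i\sigma\int_\R j\,|F|^2\,d\lambda .
\end{equation}

On the real axis $\arg j=\pm\pi/4$. So the left-hand side of \eqref{5.2} is zero or lies in the sector $|\arg|\le\pi/4$. The nonzero Hardy function $F$ cannot vanish on a half line. Hence $\int j|F|^2$ is nonzero and lies in the open sector $|\arg|<\pi/4$. Multiplication by $-i\sigma$ moves it outside the closed sector, which contradicts \eqref{5.2}.
\end{proof}

\section{The reflectionless case}\label{s6}

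In this section we take $(\delta,\epsilon)=(-1/4,1)$ and $t=0$, and we study the values of $\mu=\int_\R qr\,dx$ for reflectionless potentials. The next proposition shows that the differentiated form of \eqref{4.8} holds for any pair of kernels.

\begin{proposition}\label{p6.1}
Let $\Omega,\bar\Omega\in\Sch^+$, and put $u:=N/D$ and $v:=\bar N/\bar D$. Then $\partial_x\log(D/\bar D)=\frac i2uv$ wherever $D\bar D\ne0$.
\end{proposition}

\begin{proof}
Let $k$ and $\bar k$ solve $k=\bar\Omega_{(x)}-iH_{\bar\Omega}H_{\Omega'}k$ and $\bar k=\Omega_{(x)}+iH_\Omega H_{\bar\Omega'}\bar k$. Then $u=2k(0)$ and $v=2\bar k(0)$. Differentiating both equations in $\xi$ and using the symmetry of Hankel operators, we get
\[
-k(0)\bar k(0)=\langle k',\bar k\rangle+\langle k,\bar k'\rangle=\langle\bar\Omega'_{(x)},\bar k\rangle+\langle\Omega'_{(x)},k\rangle .
\]
By \eqref{3.3}, $\partial_x\log(D/\bar D)$ is $-2i$ times the right-hand side.
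\end{proof}

Fix distinct $\lambda_1,\dots,\lambda_n\in\C^+$ and distinct $\bar\lambda_1,\dots,\bar\lambda_n\in\C^-$. Let
\[
\Omega(y)=\sum_jc_je^{i\lambda_jy},\qquad \bar\Omega(y)=\sum_k\bar c_ke^{-i\bar\lambda_ky},\qquad
\gamma_j:=c_je^{2i\lambda_jx},\qquad \bar\gamma_k:=\bar c_ke^{-2i\bar\lambda_kx},
\]
where the norming constants $c_j,\bar c_k$ are nonzero. The reflectionless potentials of \cite[Theorem 4.2]{AEU} are $q=u\exp(-i\int_x^\infty uv)$ and $r=v\exp(i\int_x^\infty uv)$. The Cauchy--Binet formula gives
\begin{equation}\label{6.1}
D=\sum_{|J|=|K|}\kappa_{JK}\prod_{j\in J}\lambda_j\gamma_j\prod_{k\in K}\bar\gamma_k,\qquad
\bar D=\sum_{|J|=|K|}\kappa_{JK}\prod_{j\in J}\gamma_j\prod_{k\in K}\bar\lambda_k\bar\gamma_k .
\end{equation}
Here $J,K\subset\{1,\dots,n\}$, and $\kappa_{JK}\neq0$ is the square of the Cauchy determinant $\det[(\lambda_j-\bar\lambda_k)^{-1}]_{j\in J,k\in K}$.

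We call the norming constants \emph{admissible} if $D\bar D$ has no real zeros. The minors $N,\bar N$ are sums of similar terms with $|K|=|J|\pm1$, so $q,r\in\Sch$ for admissible constants. Proposition~\ref{p6.1} then gives
\begin{equation}\label{6.2}
e^{i\mu/2}=\prod_j\frac{\bar\lambda_j}{\lambda_j},\qquad \operatorname{Re}\mu=2\Big[\arg\frac D{\bar D}\Big]_{x=-\infty}^{x=+\infty}.
\end{equation}
The first equality, which is in \cite{AEU}, determines $\mu$ modulo $4\pi$. So $\mu$ takes finitely many values exactly when $\operatorname{Re}\mu$ is bounded.

The next theorem shows that both alternatives occur.

\begin{theorem}\label{t6.2}
Let the admissible norming constants vary while the $\lambda_j$ and $\bar\lambda_k$ stay fixed.
\begin{enumerate}
\item[\rm(a)] If the $2n$ numbers $\operatorname{Im}\lambda_j$, $\operatorname{Im}\bar\lambda_k$ are distinct, then $\mu$ takes finitely many values.
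\item[\rm(b)] If $n=2$, $\operatorname{Im}\lambda_1=\operatorname{Im}\lambda_2$, and $|\lambda_1|\ne|\lambda_2|$, then $\mu$ takes infinitely many values.
\end{enumerate}
\end{theorem}

\begin{proof}
We first note that, on intervals of bounded length, the increments of $\arg D$ and $\arg\bar D$ are bounded independently of the norming constants. Indeed, $\operatorname{Im}D$ lies in a fixed finite-dimensional, translation-invariant space of entire functions. By compactness of the unit sphere and Hurwitz's theorem, a nonzero element of that space has a bounded number of zeros in such an interval. Between consecutive zeros of $\operatorname{Im}D$, the argument of $D$ changes by at most $\pi$. The same reasoning applies to $\bar D$.

For (a), consider the $2n$ weights $|\gamma_j|$ and $|\bar\gamma_k|^{-1}$. They are real exponentials in $x$ with distinct rates. After division by $\prod_k|\bar\gamma_k|$, the modulus of each term in \eqref{6.1} is a fixed constant times a product of $n$ weights. Each choice of $n$ weights occurs exactly once.

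Fix a large $M$, depending only on the $\lambda_j$ and $\bar\lambda_k$. Outside at most $n(2n-1)$ intervals of bounded length, any two weights differ by a factor of at least $M$. On each remaining interval, the term containing the $n$ largest weights exceeds twice the sum of the others in modulus, in both $D$ and $\bar D$. The two dominant terms have a constant ratio. So $\arg(D/\bar D)$ changes there by less than $\pi$. By \eqref{6.2}, $\operatorname{Re}\mu$ is bounded.

For (b), assume that $|\lambda_1|<|\lambda_2|$. Put $\omega:=\lambda_2-\lambda_1$, which is real and nonzero, and $\beta_k:=2\operatorname{Im}(\lambda_1-\bar\lambda_k)>0$. Fix $\eta$ with $|\lambda_1/\lambda_2|<\eta<1$, and write $\kappa_{jk}$ for $\kappa_{\{j\}\{k\}}$. Choose
\[
c_1=1,\qquad c_2=\eta\,\kappa_{11}/\kappa_{21},\qquad \bar c_1=zM,\qquad \bar c_2=z,
\]
where $M$ is large and $1<|z|<2$. For each $M$, the product $D\bar D$ is a polynomial in $z$ that equals $1$ at $z=0$. As in the proof of Theorem~\ref{t4.3}(e), the inadmissible values of $z$ lie on countably many smooth curves. So we can choose $z$ admissible.

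The terms with $K=\{1\}$ in $D$ and in $\bar D$ add up to
\begin{equation}\label{6.3}
\kappa_{11}\gamma_1\bar\gamma_1\,(\lambda_1+\lambda_2\eta\,e^{2i\omega x})\qquad\text{and}\qquad
\kappa_{11}\gamma_1\bar\gamma_1\,\bar\lambda_1(1+\eta\,e^{2i\omega x}),
\end{equation}
respectively. Both have modulus comparable to $Me^{-\beta_1x}$. The terms with $K=\{2\}$ are $O(e^{-\beta_2x})$. The term with $K=\{1,2\}$ has modulus comparable to $Me^{-(\beta_1+\beta_2)x}$.

Put $x_M:=\beta_1^{-1}\log M$. There is a constant $C$, independent of $M$ and $z$, such that one part exceeds twice the rest in modulus on each of three intervals. That part is the term with $K=\{1,2\}$ for $x\le-C$, the expression in \eqref{6.3} for $C\le x\le x_M-C$, and the constant term for $x\ge x_M+C$. The two outer intervals and the two gaps contribute $O(1)$ to \eqref{6.2}.

On the middle interval, the argument of the first bracket in \eqref{6.3} changes by $2\omega x_M+O(1)$, because $|\lambda_2|\eta>|\lambda_1|$. The argument of the second bracket stays bounded, because $\eta<1$. Therefore
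\begin{equation}\label{6.4}
\operatorname{Re}\mu=\frac{4\omega}{\beta_1}\log M+O(1),
\end{equation}
which is unbounded as $M\to\infty$.
\end{proof}

Part (b) shows that the upper limit asked about in \cite{AEU} does not exist in general. We do not classify the remaining configurations, such as those with multiple bound states.

\section{Explicit examples}\label{s7}

The first example illustrates parts (c) and (d) of Theorem~\ref{t4.3}.

\begin{example}
The Kaup--Newell data of \cite[Example 9.2]{AEU} have the kernels $\Omega=2e^{-5y-100it}$ and $\bar\Omega=3e^{-3y+36it}$. They give
\[
D=1-\tfrac{15i}{32}e^{-16x-64it},\qquad \bar D=1+\tfrac{9i}{32}e^{-16x-64it},\qquad q=\frac{6e^{-6x+36it}D}{\bar D^2}.
\]
The determinant $D$ has a real zero exactly when $64t\equiv\pi/2$ modulo $2\pi$. The determinant $\bar D$ has one exactly when $64t\equiv-\pi/2$. Hence $T_\pm=\pm\pi/128$, and the solution is Schwartz again between consecutive blow-up times. Each zero of $D$ contributes $1$ to $w$, and each zero of $\bar D$ contributes $-1$. So $\mu$ alternates between $2\pi+2i\log(5/3)$ and $-2\pi+2i\log(5/3)$. These are the two values obtained in \cite{AEU} by changing the norming constants. Here a single solution takes both, on opposite sides of a blow-up.
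\end{example}

The second example illustrates Theorem~\ref{t6.2}(b).

\begin{example}
Take $\lambda_1=i$, $\lambda_2=1+i$, $\bar\lambda_1=-i$, $\bar\lambda_2=-2i$, and $\eta=3/4$. Then $\omega=1$ and $\beta_1=4$, and \eqref{6.4} gives $\operatorname{Re}\mu=\log M+O(1)$. All the resulting potentials are Schwartz and reflectionless, and they have the same transmission coefficients.
\end{example}

\begin{thebibliography}{99}\small
\bibitem{AKNS} M. J. Ablowitz, D. J. Kaup, A. C. Newell, and H. Segur, The inverse scattering transform---Fourier analysis for nonlinear problems, Stud. Appl. Math. 53 (1974), 249--315.
\bibitem{APT} M. J. Ablowitz, B. Prinari, and A. D. Trubatch, \emph{Discrete and continuous nonlinear Schr\"odinger systems}, Cambridge Univ. Press, 2004.
\bibitem{AE} T. Aktosun and R. Ercan, Direct and inverse scattering problems for a first-order system with energy-dependent potentials, arXiv:1812.05303.
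\bibitem{AEU} T. Aktosun, R. Ercan, and M. Unlu, The Marchenko method to solve the general system of derivative nonlinear Schr\"odinger equations, J. Math. Phys. 64 (2023), 073502. Numbering refers to arXiv:2209.08426.
\bibitem{BP} H. Bahouri and G. Perelman, Global well-posedness for the derivative nonlinear Schr\"odinger equation, Invent. Math. 229 (2022), 639--688.
\bibitem{D} F. J. Dyson, Fredholm determinants and inverse scattering problems, Comm. Math. Phys. 47 (1976), 171--183.
\bibitem{E} R. Ercan, Inverse scattering for the linear system associated with the coupled Gerdjikov--Ivanov equations, arXiv:2605.28856.
\bibitem{G} J. B. Garnett, \emph{Bounded analytic functions}, Academic Press, 1981.
\bibitem{GR} S. Grudsky and A. Rybkin, On classical solutions of the KdV equation, arXiv:1905.08372.
\bibitem{HKNV} B. Harrop-Griffiths, R. Killip, M. Ntekoume, and M. Vi\c{s}an, Global well-posedness for the derivative nonlinear Schr\"odinger equation in $L^2(\R)$, arXiv:2204.12548.
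\bibitem{HO} N. Hayashi and T. Ozawa, On the derivative nonlinear Schr\"odinger equation, Phys. D 55 (1992), 14--36.
\bibitem{JLPS} R. Jenkins, J. Liu, P. Perry, and C. Sulem, Global existence for the derivative nonlinear Schr\"odinger equation with arbitrary spectral singularities, Anal. PDE 13 (2020), 1539--1578.
\bibitem{KSS} S. Kakei, N. Sasa, and J. Satsuma, Bilinearization of a generalized derivative nonlinear Schr\"odinger equation, J. Phys. Soc. Japan 64 (1995), 1519--1523.
\bibitem{KN} D. J. Kaup and A. C. Newell, An exact solution for a derivative nonlinear Schr\"odinger equation, J. Math. Phys. 19 (1978), 798--801.
\bibitem{K} A. Kundu, Landau--Lifshitz and higher-order nonlinear systems gauge generated from nonlinear Schr\"odinger-type equations, J. Math. Phys. 25 (1984), 3433--3438.
\bibitem{PSS} D. E. Pelinovsky, A. Saalmann, and Y. Shimabukuro, The derivative NLS equation: global existence with solitons, Dyn. Partial Differ. Equ. 14 (2017), 271--294.
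\bibitem{P} C. P\"oppe, The Fredholm determinant method for the KdV equations, Phys. D 13 (1984), 137--160.
\bibitem{S} B. Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{U} M. Unlu, Inverse scattering method for an integrable system of derivative nonlinear Schr\"odinger equations, Electron. J. Differential Equations 2025, No. 97, 1--26.
\bibitem{WW} D.-S. Wang and X. Wang, Soliton gas for the derivative nonlinear Schr\"odinger equation: continuum dbar-problem, genus reduction and asymptotics, arXiv:2606.24435.
\bibitem{Z1} X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, Comm. Pure Appl. Math. 42 (1989), 895--938.
\bibitem{Z2} X. Zhou, The Riemann--Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20 (1989), 966--986.
\end{thebibliography}

\end{document}
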